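\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcc}{\mathsf{mcc}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\td}{\mathtt{td}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\GE}{\textsc{$k\times r$-Grid Embedding}}

\title{Grid Recognition Without Integer Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta, Sa'ar and Zehavi proved that recognizing $k\times r$ grid graphs is fixed-parameter tractable parameterized by $k+\mcc$, where $\mcc$ is the largest number of vertices in a connected component of the input graph. Their algorithm guesses a set of partial embeddings and a spanning tree on them, and then searches for an Eulerian trail by integer linear programming. We give a short proof of their theorem that uses no external result. The algorithm is a single dynamic program, which grows an embedding by insertions while keeping the numbers of components of each type nearly proportional to their final values. For fixed $k$ and $\mcc$, it runs in linear time.
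\end{abstract}

\section{Introduction}

A {\em $k\times r$ grid graph} is a graph whose vertices can be put on distinct cells of a board with $k$ rows and $r$ columns, so that the endpoints of every edge lie on neighboring cells. The \GE\ problem asks, given an $n$-vertex graph $G$ and positive integers $k$ and $r$, whether $G$ is such a graph. Bhatt and Cosmadakis~\cite{BC} showed that grid recognition is \textsf{NP}-hard already on trees, and Gupta, Sa'ar and Zehavi~\cite{GSZ} showed that \GE\ is \textsf{NP}-hard already for $k=3$.

Recall that a problem is {\em fixed-parameter tractable} (\FPT) with respect to a parameter $p$ if it can be solved in time $g(p)\cdot n^{\OO(1)}$ for a computable function $g$. The first main theorem of~\cite{GSZ} states that \GE\ is \FPT\ parameterized by $\mcc+k$, where $\mcc$ is the largest number of vertices in a connected component of $G$. This theorem is our subject.

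The proof in~\cite{GSZ}, the only one we know of, cuts the board into overlapping blocks. It enumerates the subgraphs of a block, classifies their components by the boundaries they touch, and determines which subgraphs fit next to each other. It then guesses the first block, the last block, the set of blocks in between, and a spanning tree on all of them. For each guess, an integer linear program describes an Eulerian trail that uses every component the right number of times. The programs are solved with the algorithms of Lenstra, Kannan, and Frank and Tardos~\cite{Len,Kan,FT}.

\subsection*{Our Contribution and Main Proof Ideas}

\noindent{\bf\em I. An Elementary Proof.} We replace the guesses, the Eulerian trail and the integer program by one table. The proof has two steps.

First, we slide a window of $\mcc$ columns along the board and remember only which of its cells are occupied. Components are placed whole, so we never have to track parts of components. An embedding becomes a closed walk in a digraph of bounded size, in which each arc label must occur a prescribed number of times.

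Second, we search for this walk. Extending it from left to right leads to $n^{\Theta(t)}$ possible vectors of label counts, where $t$ is the number of component types. Instead, we grow it by {\em inserting} short closed walks. The insertions can be spread evenly over time, so that the vector of counts always stays within bounded distance of the segment from $0$ to its target. Only linearly many vectors lie that close to the segment.

\begin{theorem}\label{thm:main}
\GE\ can be solved in time $2^{2^{\OO(k\cdot\mcc)}}\cdot n$. In particular, it is \FPT\ parameterized by $\mcc+k$.
\end{theorem}

As in~\cite{GSZ}, the dependence on the parameter is doubly exponential, and an embedding is found whenever one exists. We also recover two consequences drawn there. In {\sc 2-Strip Packing}, we are given $n$ rectangles with integer sides of length at most $\ell$, and we have to pack them, axis-parallel, into a $k\times W$ rectangle.

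\begin{corollary}\label{cor:strip}
{\sc 2-Strip Packing}, with or without rotations by $90^\circ$, can be solved in time $2^{2^{\OO(k\ell)}}\cdot n$.
\end{corollary}

\begin{corollary}\label{cor:td}
\GE\ is \FPT\ parameterized by $\td+k$, where $\td$ is the treedepth of $G$.
\end{corollary}

\medskip
\noindent{\bf\em II. Relation to Earlier Techniques.} The view of an embedding as a walk with prescribed counts comes from~\cite{GSZ}. Remembering the occupied cells of a window is the usual transfer-matrix method; Jug\'e et al.~\cite{Juge} combine it with a table over all count vectors to pack one-dimensional tiles. Cutting cycles out of a walk and reattaching them is the standard argument behind Parikh's theorem~\cite{Par}; see To~\cite[Lemma~4.2]{To}. To's description of the count vectors of an automaton could also serve for our second step, with a better dependence on the size of the digraph. Its proof, however, needs Carath\'eodory's theorem and bounds on solutions of integer programs.

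Restricting a dynamic program to the vicinity of a segment is an idea of Eisenbrand and Weismantel~\cite{EW}, who justify it by the Steinitz lemma. Leroux~\cite{Ler} uses that lemma to order short cycles in Petri nets. Here an explicit order suffices, namely the one known in apportionment as Adams's method~\cite{BY}. Our observation is that this order does two jobs at once: it keeps the counts near the segment, and it keeps the walk connected. None of the cited results is used in the proofs.

\section{Preliminaries}

We write $[k]=\{1,\ldots,k\}$. For a vector $v$ with nonnegative entries, $|v|$ is the sum of its entries. For a set $X$ of cells, $X+(0,s)$ is its translate by $s$ columns to the right. Arithmetic on $\OO(\log n)$-bit integers takes unit time.

\paragraph{Grid Embedding.} We use the following notion, under which non-adjacent vertices may lie on neighboring cells.

\begin{definition}[{\bf Embedding}]
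A {\em $k\times r$ embedding} of $G$ is an injection $f:V(G)\to[k]\times[r]$ such that $\|f(u)-f(w)\|_1=1$ for every edge $\{u,w\}$. If one exists, then $G$ is a {\em $k\times r$ grid graph}.
\end{definition}

No edge jumps over an empty column, so empty columns can be deleted from an embedding. Hence we may replace $r$ by $\min\{r,n\}$, and we assume that $r\le n$.

\paragraph{Placements and Types.} Put $c=\mcc$ and $N=2^{kc}$. The {\em window} is the set $[k]\times[c]$. A {\em placement} of a component is the image of one of its $k\times c$ embeddings.

In any embedding of $G$, a component occupies at most $c$ consecutive columns, so it occupies a horizontal translate of a placement. Thus, we answer \textsf{No} if some component has no placement. Otherwise, let $H_1,\ldots,H_t$ represent the isomorphism types of the components. Each $H_a$ is isomorphic to a subgraph of the full $k\times c$ grid, which has $kc$ vertices and fewer than $2kc$ edges. Therefore $t\le N^3$.

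Let $b_a$ be the number of components isomorphic to $H_a$. The {\em target vector} is $b=(r,b_1,\ldots,b_t)$, with entries indexed from $0$, and we put $m=|b|\le 2n$.

\section{FPT Algorithm by Balanced Insertions}

We begin by translating embeddings into walks.

\begin{definition}[{\bf Window Digraph}]
The vertices of the {\em window digraph} $D$ are the $N$ subsets of the window. The following labeled arcs leave a vertex $X$:
\begin{itemize}
\item a {\em shift arc} with label $0$ to $\{(i,j-1)\mid (i,j)\in X,\ j\ge 2\}$;
\item a {\em place arc} with label $a$ to $X\cup P$, for every $a\in[t]$ and every placement $P$ of $H_a$ that is disjoint from $X$.
\end{itemize}
A {\em tour} is a walk in $D$ from $\emptyset$ to $\emptyset$; the {\em empty tour} has no arcs. For a walk $Q$, we denote by $V(Q)$ the set of vertices it visits. Its {\em count vector} $\cnt(Q)$ records, for each $a\in\{0,\ldots,t\}$, how many times $Q$ traverses an arc with label $a$.
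\end{definition}

\begin{lemma}\label{lem:tour}
$G$ is a $k\times r$ grid graph if and only if some tour has count vector $b$.
\end{lemma}

\begin{proof}
Read a walk that starts at $\emptyset$ as instructions for filling the strip $[k]\times\{1,2,\ldots\}$. After $s$ shift arcs, a place arc from $X$ to $X\cup P$ with label $a$ embeds a copy of $H_a$ on the cells $P+(0,s)$. The following invariant holds:
\begin{quote}
If the walk is at $X$ after $s$ shift arcs, then the occupied cells to the right of column $s$ are exactly $X+(0,s)$.
\end{quote}
Indeed, both sets are initially empty, a place arc adds $P+(0,s)$ to both, and a shift arc removes column $s+1$ from both. Consequently, $P$ is disjoint from $X$ exactly when the cells $P+(0,s)$ are free. Moreover, a walk with $r$ shift arcs ends at $\emptyset$ exactly when it occupies no cell to the right of column $r$.

Thus, a tour with count vector $b$ embeds $b_a$ copies of each $H_a$ on pairwise disjoint subsets of $[k]\times[r]$. This is an embedding of $G$.

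Conversely, take a $k\times r$ embedding of $G$. For $s=0,\ldots,r-1$, place one by one the components whose leftmost column is $s+1$, and then shift. Each of these components occupies $P+(0,s)$ for one of its placements $P$, and these cells are still free, so the required arc exists. The resulting walk has count vector $b$ and ends at $\emptyset$.
\end{proof}

Next, we define the operation by which tours are grown.

\begin{definition}[{\bf Detour}]
A {\em detour} is a closed walk in $D$ with a specified start vertex, and with at least one and at most $N$ arcs. If a tour $Q$ visits the start of a detour $C$, then we can {\em insert} $C$ into $Q$ by traversing $C$ at one such visit. The result is a tour with vertex set $V(Q)\cup V(C)$ and count vector $\cnt(Q)+\cnt(C)$.
\end{definition}

\begin{definition}[{\bf Balanced Vector}]
Let $\Delta$ be $N$ times the number of detours. A vector $v$ of $t+1$ nonnegative integers is {\em balanced} if
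\[
|v|\le m\qquad\text{and}\qquad \Big\|\,v-\frac{|v|}{m}\,b\,\Big\|_\infty\le\Delta .
\]
\end{definition}

The next lemma is the key to the algorithm.

\begin{lemma}\label{lem:balanced}
Suppose that some tour has count vector $b$. Then a tour with count vector $b$ can be built from the empty tour by inserting detours, so that the count vector is balanced after every insertion.
\end{lemma}

\begin{proof}
A nonempty tour repeats a vertex within its first $N$ arcs, so it contains a detour. Cutting this detour out leaves a shorter tour that still visits its start. By induction, the given tour arises from the empty tour by a sequence of insertions. Let $C_1,\ldots,C_q$ be the distinct detours used, in order of their first insertion, and let $x_j\ge1$ be the number of times $C_j$ is inserted. Then $b=\sum_j x_j\,\cnt(C_j)$, and
\begin{equation}\label{eq:start}
\text{the start of $C_j$ is $\emptyset$ or lies on one of $C_1,\ldots,C_{j-1}$.}
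\end{equation}

We now start again from the empty tour and change the order. Give the $x_j$ copies of $C_j$ the {\em times}
\[
0,\ \frac1{x_j},\ \frac2{x_j},\ \ldots,\ \frac{x_j-1}{x_j},
\]
and insert all copies by increasing time, breaking ties by increasing $j$. The first $q$ insertions are $C_1,\ldots,C_q$, in this order. So by~\eqref{eq:start}, every insertion is possible. The final count vector is $b$.

Let $v$ be the count vector just after a copy with time $\tau$ is inserted; clearly $|v|\le m$. All copies with time below $\tau$ have been inserted, and none with time above $\tau$. Hence the number $y_j$ of copies of $C_j$ inserted so far satisfies $\tau x_j\le y_j\le\tau x_j+1$. It follows that
\[
v=\tau b+e,\qquad\text{where}\qquad e=\sum_{j=1}^q (y_j-\tau x_j)\,\cnt(C_j)
\]
is nonnegative and $|e|\le qN\le\Delta$. Since $|v|=\tau m+|e|$, we get
\[
v-\frac{|v|}{m}\,b\;=\;e-\frac{|e|}{m}\,b .
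\]
Both $e$ and $\frac{|e|}{m}b$ have all their entries between $0$ and $\Delta$. Therefore $v$ is balanced.
\end{proof}

We are now ready to prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The effect of an insertion depends only on the vertex set and the count vector of the tour, so this pair is all that we store.

\medskip\noindent{\bf Algorithm:} Compute the smallest set $T$ of pairs that contains $(\{\emptyset\},0)$ and is closed under the following rule.
\begin{quote}
If $(S,v)\in T$, a detour $C$ starts at a vertex of $S$, and $v+\cnt(C)$ is balanced, then $(S\cup V(C),\,v+\cnt(C))\in T$.
\end{quote}
Answer \textsf{Yes} if and only if $(S,b)\in T$ for some $S$.

\medskip\noindent{\bf Correctness:} By induction, every pair in $T$ equals $(V(Q),\cnt(Q))$ for some tour $Q$. So, by Lemma~\ref{lem:tour}, a \textsf{Yes} answer is correct. Conversely, let $G$ be a $k\times r$ grid graph. By Lemmas~\ref{lem:tour} and~\ref{lem:balanced}, some sequence of insertions reaches the count vector $b$ through balanced vectors only. Each of these insertions is an application of the rule, so the algorithm answers \textsf{Yes}.

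\medskip\noindent{\bf Running Time:} The placements and the type of each component are found by brute force in time $N^{\OO(N)}$. At most $(t+1)N$ arcs leave each vertex of $D$, and $t\le N^3$. Hence there are $N^{\OO(N)}$ detours, they can be listed in that time, and $\Delta\le N^{\OO(N)}$.

We keep one list of pairs $(S,v)$ for each value of $|v|\in\{0,\ldots,m\}$. Once $|v|$ is fixed, each entry of a balanced vector has at most $2\Delta+1$ possible values. So each list holds at most
\[
2^N(2\Delta+1)^{t+1}\le N^{\OO(N^4)}
\]
pairs. The rule strictly increases $|v|$, so we can process the lists in increasing order, trying every detour on every pair and discarding duplicates. As $m\le 2n$, the total time is $N^{\OO(N^4)}\cdot n=2^{2^{\OO(kc)}}\cdot n$.
\end{proof}

To output an embedding, record for each pair the pair and the detour that produced it. Replay the insertions that lead to $(S,b)$, keeping the tour as a linked list with a pointer to one visit of each visited vertex. Then read the tour as in Lemma~\ref{lem:tour}. This takes no longer than computing $T$.

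It remains to derive the corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:strip}]
The sides are integers, so rounding down the coordinates of all corners preserves a packing. Thus, rectangles can be treated as sets of cells, and we may assume that $W\le n\ell$. Set $c=\ell$ and $r=W$. Let the types be the at most $\ell^2\le N^3$ rectangle shapes. Let the placements of a type be the cell sets of its copies inside the window, including rotated copies if these are allowed. The proofs above apply unchanged, with $m\le n(\ell+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:td}]
Answer \textsf{No} if some vertex has degree above $4$. Otherwise, a connected subgraph of treedepth $h$ has a vertex whose deletion leaves at most four components, each of treedepth at most $h-1$. By induction, it has at most $1+4+\cdots+4^{h-1}<4^h$ vertices. Hence $\mcc<4^{\td}$, and Theorem~\ref{thm:main} applies.
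\end{proof}

\end{document}
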